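\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,latexsym,amsfonts,amsmath}
\numberwithin{equation}{section}
\newcommand{\pf}{\noindent{\it Proof.}\ }
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\vac}{{\bf 1}}
\newcommand{\cV}{{\cal V}}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}{Theorem}
\title{Uniform isolation of the vacuum and a normal basis theorem
for modular and integral orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $V$ be a simple vertex algebra of CFT type over a field $k$ and $G$ a
finite automorphism group of $V$. If the characteristic divides $|G|$, then
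characters do not determine the $kG$-module $V$, and its possible
indecomposable summands cannot in general be classified. We construct
combinations of modes, with coefficients in an exterior algebra depending
only on weights, whose commutators isolate the vacuum. They show that the
modes of a nonzero vector cannot shrink a subspace by a positive proportion.

As an application we prove, in every characteristic and under a growth
condition, that almost all of $V$ is a free $kG$-module. We prove the same
over $\Z$ for self-dual integral forms. In particular, the weight $n$ part
of the integral moonshine module is the direct sum of a free module over the
integral group ring of the Monster and a module of relative rank
$O(n^{-1/26})$.
\end{abstract}

\section{Introduction}
Let $V$ be a simple vertex operator algebra and $G$ a finite automorphism
group. Over $\C$, the actions of $G$ and $V^G$ satisfy a duality of
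Schur-Weyl type (\cite{DM}, \cite{DLM}), which Miyamoto and Tanabe extended
to twisted modules in \cite{MT}. It does not say how often each
representation of $G$ occurs. For the moonshine module $V^\natural$ and the
Monster ${\mathbb M}$ this question goes back to Witten \cite{W}. Duncan,
Griffin and Ono \cite{DGO} showed that $V^\natural_n$ approaches a multiple
of the regular representation. Related results for rational vertex operator
algebras are in \cite{DJX} and \cite{AB}. These proofs use the modular
invariance of trace functions, so they see only characters.

The same question over $\Z$, or in a characteristic $p$ dividing $|G|$, is
not a question about characters. The module $V^\natural$ has a self-dual
integral form $V^\natural_\Z$ with Monster symmetry \cite{C}. For subgroups
of prime order, its Tate cohomology was determined in modular moonshine
(\cite{BR}, \cite{B}). Carnahan and Urano \cite{CU} proposed a moonshine
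conjecture for the decomposition of $V^\natural_\Z$ into indecomposable
modules over any subgroup, and found this decomposition for the cyclic groups
of type $4A$. For the Monster itself, the Sylow $p$-subgroups with $p\leq 13$
are not cyclic and have infinitely many indecomposable integral
representations. As far as we know, it has been open at these primes which
summands make up the bulk of $V^\natural_{\Z,n}$.

In this paper we answer this question. We show that
\[
V^\natural_{\Z,n}\simeq \Z[{\mathbb M}]^{\oplus a_n}\oplus N_n,\qquad
\operatorname{rank}N_n=O(n^{-1/26}\dim V^\natural_n).
\]
This is a case of a general result. Let $V$ be a simple vertex algebra of CFT
type over an algebraically closed field $k$, of any characteristic, on which
$G$ acts faithfully, and set $d(n)=\dim(V_0\oplus\cdots\oplus V_n)$. If
$d(n+1)/d(n)\to1$, then $V_0\oplus\cdots\oplus V_n$ has a free $kG$-summand
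of codimension $o(d(n))$. If the growth is only assumed subexponential, the
same holds for $n$ in a set of density one. We use neither rationality nor
modular invariance. Our concern is the case $p\mid|G|$, where even the
simplicity of $V^G$ fails: the image of $\sum_{g\in G}g$ is a nonzero proper
ideal.

For polynomial rings, asymptotic freeness is a theorem of Bryant \cite{Br}.
There one can use that multiplication by a nonzero element is injective. In a
vertex algebra a mode may have a large kernel, and we need a substitute.
Ours resembles a construction in \cite{MT}. In order to define a product for all
twisted Zhu algebras at once, Miyamoto and Tanabe find a combination of the
products $u_jv$ which isolates one prescribed product. Its coefficients
depend only on weights and not on eigenspaces, and simplicity then makes the
isolated products generate the vacuum. We similarly isolate one term
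$v_st=\vac$ of the commutator formula, with coefficients depending only on
weights. Independence of eigenspaces matters here because an element of order
$p$ has no eigenspace decomposition. We take the coefficients in an exterior
algebra, so that many such isolations can be carried out independently. A
unipotent conjugation then deforms the modes of $t$ into monomials of the
exterior algebra, for which the required inequality is combinatorial.

Two auxiliary devices are borrowed. Products of odd fields which vanish on
the diagonal appear in Pogudin's work on differential nil-algebras \cite{P}.
Testing a family of operators for shrunk subspaces after tensoring with
matrices is the viewpoint of noncommutative rank \cite{FR}. We do not prove
the conjecture of \cite{CU}, which concerns the remainder $N_n$, and we do
not expect the exponent $1/26$ to be optimal.

In Section 2 we construct the combinations of modes and prove the dimension
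inequality. In Section 3 we apply it to modular and integral representations
of $G$. Section 4 proves a combinatorial estimate needed in Section 2.

\section{Isolation of the vacuum and a dimension inequality}
Throughout the paper $k$ is a field of characteristic $p\geq0$, and
$V=\oplus_{n\geq0}V_n$ is a graded vertex algebra over $k$ with $V_0=k\vac$
and $\dim V_n<\infty$. We write $Y(u,z)=\sum_m u_mz^{-m-1}$, so $u_m$ has
degree $\wt u-m-1$. A graded module is a $V$-module $M=\oplus_{n\geq0}M_n$
with a compatible grading and $\dim M_n<\infty$. For a graded space $K$ we
set $K_{[a,b]}=\oplus_{a\leq n\leq b}K_n$. We call $V$ simple if it is an
irreducible $V$-module.

We need two consequences of the Borcherds identity. The first is
\begin{equation}\label{eq:comm}
[v_m,t_n]=\sum_{j\geq0}\binom mj(v_jt)_{m+n-j}.
\end{equation}
For the second, let $v,t$ be homogeneous with $s=\wt v+\wt t-1\geq0$. Then
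$v_st\in k\vac$ and $v_jt=0$ for $j>s$, and hence for every $a\in\Z$
\begin{equation}\label{eq:scalar}
\sum_{m=0}^s(-1)^m\binom sm[v_{a+s-m},t_{m-a-1}]=(v_st)_{-1}.
\end{equation}

\begin{lemma}\label{L:simple}
$V$ is simple if and only if for every nonzero homogeneous $t\in V$ there is
a homogeneous $v\in V$ such that $v_st=\vac$, where $s=\wt v+\wt t-1$. If
$\wt t>0$, then $\wt v>0$.
\end{lemma}
\pf The span of all $v_mt$ is a submodule (\cite{DM}, Proposition 4.1). This
follows from weak associativity with integral coefficients, so it holds over
$k$. If $V$ is simple, the span contains $\vac$, and one of the $v_mt$ with
$v$ homogeneous is a nonzero element of $V_0$. Conversely, if $t$ is the top
component of a nonzero vector $x$, then $v_sx=\vac$. The last assertion holds
because $\vac_s=0$ for $s\geq0$. $\Box$

\medskip
The following inequality is the main result of this section.

\begin{theorem}\label{T:ineq}
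Let $t,v\in V$ be homogeneous of positive weight with $v_st=\vac$, where
$s=\wt v+\wt t-1$. There is a positive integer $C$, depending only on $\wt t$
and $\wt v$, with the following property. Let $M$ be a graded module and
$K,I$ graded subspaces of $M$ such that $t_mK\subset I$ for all $m$. Then for
all integers $r\geq1$, $R\geq Cr^5$ and $a\leq b$,
\[
\dim K_{[a,b]}\leq\dim I_{[a-R,b+R]}+Cr^{-1/2}\dim M_{[a-R,b+R]}.
\]
\end{theorem}

\noindent{\bf Remark.} No assumption is made on the action of $v$ on $K$ or
$I$. This is essential, since in Section 3 the subspaces consist of
$G$-invariants and $v$ is not invariant.

\medskip
We fix $t,v,s$ and $r$ for the next two lemmas. Note that $s\geq1$. Let
$\Lambda$ be the exterior algebra over $k$ on the generators
\[
\theta_{il},\ \eta_{il},\ \varepsilon_{il}\qquad(1\leq i\leq s,\ 1\leq l\leq r).
\]
The $3s$ generators with second index $l$ form the $l$-th block. Set
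\begin{gather*}
e_l=(s+1)(l+2srl^2),\qquad
\psi_i(z)=\sum_{l=1}^r(\theta_{il}z+\eta_{il})z^{e_l},\\
\Psi(z)=\psi_1(z)\cdots\psi_s(z),\qquad
c(z)=\prod_{i=1}^s\psi_i'(z)\psi_i(z).
\end{gather*}

\begin{lemma}\label{L:psi}
\begin{enumerate}
\item $\Psi(z+x)\Psi(z)\equiv\pm x^sc(z)\pmod{x^{s+1}}$.
\item The coefficient of $z^{2se_l}$ in $c(z)$ is
$\prod_{i=1}^s\theta_{il}\eta_{il}$.
\end{enumerate}
\end{lemma}
\pf Since $\psi_i(z)^2=0$, we have
$\psi_i(z+x)\psi_i(z)\equiv x\psi_i'(z)\psi_i(z)\pmod{x^2}$. Reordering the
odd factors gives (1).

The summands with indices $l_1,l_2$ contribute to $\psi_i'\psi_i$ only
exponents within $1$ of $e_{l_1}+e_{l_2}$. So a contribution to the
coefficient in (2) comes from indices $l_1,\ldots,l_{2s}$ with
$|\sum_je_{l_j}-2se_l|\leq s$. This difference is divisible by $s+1$, so it is
zero, that is,
\[
\sum_j(l_j-l)+2sr\sum_j(l_j^2-l^2)=0.
\]
The first sum has absolute value less than $2sr$, so both sums vanish. Hence
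$\sum_j(l_j-l)^2=0$ and all $l_j$ equal $l$. Finally, for
$A=(\theta z+\eta)z^e$ we have
$A'A=((e+1)\theta\eta+e\eta\theta)z^{2e}=\theta\eta z^{2e}$. $\Box$

\medskip
The algebra $\operatorname{End}(M)\otimes\Lambda$ acts on $M\otimes\Lambda$,
where $\Lambda$ acts on itself by left multiplication. For $u\in V$ and
$f=\sum f_mz^m\in\Lambda[z,z^{-1}]$ set $u(f)=\sum u_m\otimes f_m$. Define
$f^{(j)}$ by $f(z+x)=\sum_jf^{(j)}(z)x^j$. If the coefficients of $f$ are
central in $\Lambda$, then (\ref{eq:comm}) gives
\begin{equation}\label{eq:comm2}
[v(f),t(h)]=\sum_{j=0}^s(v_jt)(f^{(j)}h)
\end{equation}
for every $h\in\Lambda[z,z^{-1}]$. Put
$\varepsilon_l=\varepsilon_{1l}\cdots\varepsilon_{sl}$ and $B=2se_r+s+1$, and
define
\[
X_l=t(z^{lB}\Psi),\qquad Y_l=v(z^{-1-2se_l-lB}\varepsilon_l\Psi)
\qquad(1\leq l\leq r).
\]
Let $\lambda$ be an indeterminate and set
$U=(1+\lambda Y_1)\cdots(1+\lambda Y_r)$.

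\begin{lemma}\label{L:conj}
The operator $U$ is invertible on $(M\otimes\Lambda)[\lambda]$, and
\[
UX_lU^{-1}=X_l+\lambda\mu_l\qquad(1\leq l\leq r),
\]
where $\mu_l$ is, up to sign, the product of the generators in the $l$-th
block.
\end{lemma}
\pf The coefficients of $\varepsilon_l\Psi$ have degree $2s$ in $\Lambda$, so
they are central. We apply (\ref{eq:comm2}) to $Y_l$ and $X_{l'}$. By Lemma
\ref{L:psi} (1), all terms with $j<s$ vanish. The term $j=s$ is
$\pm\varepsilon_l$ times the coefficient of $z^{2se_l+(l-l')B}$ in $c(z)$. All
exponents of $c(z)$ lie in $[0,B)$, so this coefficient is zero if
$l\neq l'$. By Lemma \ref{L:psi} (2),
\[
[Y_l,X_{l'}]=\delta_{l,l'}\mu_l .
\]
Since $\varepsilon_l^2=0$, we have $Y_lZY_l=0$ for all
$Z\in\operatorname{End}(M)\otimes\Lambda$. Hence $1+\lambda Y_l$ has inverse
$1-\lambda Y_l$, and conjugation by it sends $Z$ to $Z+\lambda[Y_l,Z]$. Each
$\mu_l$ commutes with all $Y_{l'}$, and the assertion follows. $\Box$

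\medskip
Let $E$ be a finite dimensional space and ${\cal K}$ a $k[\lambda]$-submodule
of $E[\lambda]$. We denote by ${\cal K}^\infty\subset E$ the set consisting of
$0$ and the leading coefficients of the nonzero elements of ${\cal K}$.

\begin{lemma}\label{L:lead}
${\cal K}^\infty$ is a subspace whose dimension is the rank of ${\cal K}$.
\end{lemma}
\pf Let ${\cal K}_d$ consist of the elements of degree at most $d$, and let
$E_d$ be the space of their coefficients of $\lambda^d$. The $E_d$ increase
with $d$ and their union is ${\cal K}^\infty$. So
$\dim{\cal K}_d=\sum_{j\leq d}\dim E_j=d\dim{\cal K}^\infty+O(1)$. A basis of
the free module ${\cal K}$ shows that also
$\dim{\cal K}_d=d\operatorname{rank}{\cal K}+O(1)$. $\Box$

\medskip
We can now prove Theorem \ref{T:ineq}. We have $e_l=O(r^3)$ and $B=O(r^3)$.
So there is an integer $C_0$, depending only on the two weights, such that
every mode occurring in $X_l$ or $Y_l$ has degree at most $R_0=C_0r^4$ in
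absolute value. Let $R\geq(r+1)R_0$ and set
\[
K'=K_{[a,b]}\otimes\Lambda,\quad I'=I_{[a-R_0,b+R_0]}\otimes\Lambda,\quad
E=M_{[a-R,b+R]}\otimes\Lambda .
\]
Then $X_lK'\subset I'$. The modules ${\cal K}=U(K'[\lambda])$ and
${\cal I}=U(I'[\lambda])$ are contained in $E[\lambda]$ and have ranks
$\dim K'$ and $\dim I'$. By Lemma \ref{L:conj},
\[
(X_l+\lambda\mu_l){\cal K}\subset{\cal I}.
\]
If $y\in{\cal K}$ has leading term $\lambda^dy_d$, then
$(X_l+\lambda\mu_l)y$ has degree at most $d+1$ and its coefficient of
$\lambda^{d+1}$ is $\mu_ly_d$. Hence
$\mu_l{\cal K}^\infty\subset{\cal I}^\infty$ for all $l$. Lemma \ref{L:lead}
and Proposition \ref{P:chain} in the Appendix give
\[
\dim K'-\dim I'\leq(2^{3s-1}/r)^{1/2}\dim E.
\]
Dividing by $\dim\Lambda$ proves the theorem. $\Box$

\section{A normal basis theorem}
In this section $V$ is simple and $G\neq1$ is a finite group acting
faithfully on $V$ by graded automorphisms. Let $M$ be a nonzero graded module
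with a degree preserving action of $G$ such that $g(u_mw)=(gu)_mgw$. The main
example is $M=V$. By Lemma \ref{L:simple} and (\ref{eq:scalar}) with $a$
large, $M$ is infinite dimensional.

We shall apply Theorem \ref{T:ineq} to finitely many vectors $t$, which
depend only on $V$ and $G$. Let $C$ be a constant which works for all of
them, put $R=Cr^5$, and define
\[
\Delta_r(a,b)=\dim M_{[a-R,b+R]}-\dim M_{[a,b]}+r^{-1/2}\dim M_{[a-R,b+R]}.
\]
Constants implied by $O(\ )$ depend only on $V$ and $G$. In the situation of
Theorem \ref{T:ineq} we then have
\begin{equation}\label{eq:use}
\dim K_{[a,b]}-\dim I_{[a,b]}\leq C\Delta_r(a,b).
\end{equation}

We write $\Tr=\sum_{g\in G}g$. A finite dimensional $kG$-module is a direct
sum $X=Q\oplus N$, where $Q$ is projective and $N$ has no nonzero projective
summand. By the Krull-Schmidt theorem, $\nu(X)=\dim N$ is well defined and
additive on direct sums. Also $\nu(W\otimes X)\leq\dim W\cdot\nu(X)$, since
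$W\otimes Q$ is projective.

\begin{lemma}\label{L:trace}
$\Tr(V)\neq0$.
\end{lemma}
\pf The map $V\otimes V\to V((z))$, $u\otimes w\mapsto Y(u,z)w$, is injective.
This is Lemma 3.1 of \cite{DM}, and we recall why it holds over $k$. A module
endomorphism of $V$ sends $\vac$ to a vector killed by all modes of negative
degree. Such a vector lies in $V_0$ by Lemma \ref{L:simple}, so the
endomorphism is a scalar. Suppose that $\sum_iY(u^i,z)w^i=0$ with linearly
independent $w^i$. The set of all tuples $(w^i)$ satisfying this equation is
stable under every mode, by locality and the injectivity of multiplication by
$z-x$ on $V((z))((x))$. By the density theorem it contains every tuple with
one entry $\vac$ and the others $0$. So all $u^i$ vanish.

By induction, every $V^{\otimes m}$ embeds as a $G$-module in a product of
copies of $V$. It is therefore enough to show that $\Tr$ is nonzero on some
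tensor power. Let $y_1,\ldots,y_d$ be a basis of a space $V_{[1,n]}$ on which
$G$ is faithful, and put $x=(\vac+y_1)\otimes\cdots\otimes(\vac+y_d)$. The
vectors $gx$ are distinct and have the same component of weight $0$, so no two
are proportional. Hence the vectors $(gx)^{\otimes|G|}$ are linearly
independent, and their sum is nonzero. $\Box$

\begin{lemma}\label{L:nu}
$\nu(M_{[a,b]})=O(\Delta_r(a,b))$.
\end{lemma}
\pf We may assume that $p$ divides $|G|$. Choose a homogeneous $u$ with
$t=\Tr u\neq0$. Since $\Tr\vac=0$, the weight of $t$ is positive, and Lemma
\ref{L:simple} provides $v$.

Let $S$ be a simple $kG$-module. Then $M'=\Hom_k(S,M)$ is a graded $V$-module
with a compatible action of $G$. Put $K=(M')^G$ and $I=\Tr(M')$. For
$f\in K$ we have
\[
t_mf=\sum_{g\in G}(gu)_mf=\Tr(u_mf)\in I.
\]
So (\ref{eq:use}), applied to $M'$, gives
$\dim K_{[a,b]}/I_{[a,b]}=O(\Delta_r(a,b))$.

Write $M_{[a,b]}=Q\oplus N$ as above. The elements of $I_{[a,b]}$ are the
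$G$-maps $S\to M_{[a,b]}$ which factor through a projective module. Projective
$kG$-modules are injective. If a nonzero map $S\to N$ factored through one, it
would extend to an embedding of the injective hull of $S$, and this would be a
projective summand of $N$. Thus $\Hom_G(S,N)$ embeds in
$K_{[a,b]}/I_{[a,b]}$. Summing over $S$, we see that the socle of $N$ has
dimension $O(\Delta_r(a,b))$. The assertion follows because $N$ embeds in the
injective hull of its socle. $\Box$

\begin{lemma}\label{L:char}
Let $k$ be algebraically closed and let $g\neq1$ have order not divisible by
$p$. The value $\beta$ at $g$ of the Brauer character of $M_{[a,b]}$ (the
ordinary character if $p=0$) is $O(\Delta_r(a,b))$.
\end{lemma}
\pf Let $t\in V$ be a homogeneous eigenvector of $g$ with eigenvalue
$\zeta\neq1$. It has positive weight. Let $M^\xi$ be the $\xi$-eigenspace of
$g$ and $m_\xi=\dim M^\xi_{[a,b]}$. The modes of $t$ map $M^\xi$ into
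$M^{\zeta\xi}$, so $m_\xi-m_{\zeta\xi}\leq C\Delta_r(a,b)$ by
(\ref{eq:use}). These differences sum to zero over $\xi$, so they are all
$O(\Delta_r(a,b))$ in absolute value. Let $\hat\xi\in\C$ be the lift of $\xi$.
Then $(\hat\zeta-1)\beta=\sum_\xi\hat\zeta\hat\xi(m_\xi-m_{\zeta\xi})$, which
gives the assertion. $\Box$

\medskip
We obtain the first main result of this section.

\begin{theorem}\label{T:field}
Let $k$ be algebraically closed. For all $r\geq1$ and $a\leq b$, the
$kG$-module $M_{[a,b]}$ has a free direct summand of codimension
$O(1+\Delta_r(a,b))$. In particular, the following hold for
$d(n)=\dim M_{[0,n]}$.
\begin{enumerate}
\item If $d(n+1)/d(n)\to1$, then $M_{[0,n]}$ has a free summand of
codimension $o(d(n))$.
\item If $\log d(n)=o(n)$, the same holds as $n\to\infty$ through a set of
density one.
\end{enumerate}
\end{theorem}
\pf Write $M_{[a,b]}=Q\oplus N$, $D=\dim M_{[a,b]}$ and
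$\Delta=\Delta_r(a,b)$. By Lemmas \ref{L:nu} and \ref{L:char}, the Brauer
character of $Q$ differs by $O(\Delta)$ from $D/|G|$ times that of $kG$. The
Brauer characters of the indecomposable projective modules are linearly
independent (\cite{Se}, Chapters 16 and 18). So the multiplicity of each of
them in $Q$ is $D/|G|$ times its multiplicity in $kG$, up to $O(\Delta)$. This
gives the first assertion.

We have $\Delta_r(0,n)=d(n+R)-d(n)+r^{-1/2}d(n+R)$ and $d(n)\to\infty$. For
(1), let $n\to\infty$ and then $r\to\infty$. In case (2), for fixed $R$ the
nonnegative numbers $\log(d(n+R)/d(n))$ have mean zero in the limit. So for
each $\delta>0$, the set of $n$ for which the least codimension of a free
summand exceeds $\delta d(n)$ has density zero. A diagonal argument gives (2).
$\Box$

\medskip
We turn to integral forms. From now on $V$ is a vertex operator algebra over
$\C$ of CFT type with a nondegenerate invariant bilinear form satisfying
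$(\vac,\vac)=1$. A self-dual integral form is a subgroup
$\cV=\oplus_n\cV_n$ which contains $\vac$ and is closed under all products,
such that $\cV_n$ is spanned by a basis of $V_n$ and is a unimodular lattice.
Let $G\neq1$ be a finite automorphism group of $V$ preserving $\cV$. We assume
the following.
\begin{itemize}
\item[(A)] $G$ acts faithfully on $\cV/2\cV$.
\item[(B)] For each prime $p$ dividing $|G|$ there is $h>0$ with
$p\nmid\dim V_h$.
\end{itemize}
Condition (A) is necessary for $\cV$ to have a nonzero free summand. Condition
(B) is used only to pass from an interval of weights to a single weight.
Implied constants may now depend on $\cV$ as well.

The operators $L(-1)^j/j!:u\mapsto u_{-j-1}\vac$ preserve $\cV$. Hence so do
their adjoints $L(1)^{(j)}=L(1)^j/j!$. For $u,t\in V_h$, the invariance of the
form (\cite{FHL}) gives
\begin{equation}\label{eq:form}
(u,t)\vac=(-1)^h\sum_{j=0}^h(L(1)^{(j)}u)_{2h-j-1}t .
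\end{equation}

\begin{lemma}\label{L:red}
For every field $k$, the vertex algebra $\cV\otimes k$ is simple and $G$ acts
faithfully on it.
\end{lemma}
\pf The form is nondegenerate on $\cV_h\otimes k$. So if $t\neq0$ lies in this
space, some summand in (\ref{eq:form}) is nonzero for a suitable $u$, and
Lemma \ref{L:simple} applies. Faithfulness is (A) for $p=2$. For odd $p$ it
follows from Minkowski's lemma that an integral matrix of finite order which
is congruent to $1$ modulo $p$ equals $1$. $\Box$

\begin{lemma}\label{L:single}
Let $p$ divide $|G|$ and set $\nu_n=\nu(\cV_n/p\cV_n)$. There is $s\geq0$ such
that for all $n$ and all $L\geq2s+1$,
\[
\nu_n=O\Big(\frac1L\sum_{|j|\leq L}\nu_{n+j}\Big).
\]
\end{lemma}
\pf Write $\bar V=\cV/p\cV$. Take $h$ as in (B), and let $\{t^i\}$ and
$\{u^i\}$ be dual bases of $\bar V_h$. Then $\sum_i(u^i,t^i)=\dim V_h\neq0$ in
${\mathbb F}_p$. By (\ref{eq:form}) there are $j_0$ and a scalar $\gamma$ such
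that $v^i=\gamma L(1)^{(j_0)}u^i$ satisfy
\[
\sum_iv^i_st^i=\vac,\qquad s=2h-j_0-1\geq0 .
\]
The tensor $\sum_iv^i\otimes t^i$ is $G$-invariant.

Sum (\ref{eq:scalar}) over $i$ and put $b=a+h$. This writes the identity of
$\bar V_n$ as a linear combination of the maps
$\sum_iv^i_{a+s-m}t^i_{m-a-1}$ and $\sum_it^i_{m-a-1}v^i_{a+s-m}$. The first
is the composite of the two $G$-maps
\[
\bar V_n\to\Hom(\bar V_h,\bar V_{n+b-m})\to\bar V_n,\qquad
x\mapsto(t\mapsto t_{m-a-1}x),\quad
f\mapsto\sum_iv^i_{a+s-m}f(t^i).
\]
The second factors in the same way through
$\Hom(\bar V_{h-j_0},\bar V_{n-b+m})$. Hence $\bar V_n$ is a direct summand of
the sum of these modules over $0\leq m\leq s$, and
\[
\nu_n=O\Big(\sum_{m=0}^s(\nu_{n+b-m}+\nu_{n-b+m})\Big)
\]
uniformly in $b$. We average over $s\leq b\leq L$. $\Box$

\medskip
This brings us to the second main result.

\begin{theorem}\label{T:int}
Assume {\rm (A)} and {\rm (B)}. There is a positive integer $C'$ such that for
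all $r\geq1$ and $n>T=C'r^6$, the $\Z G$-module $\cV_n$ has a free direct
summand of corank
\[
O\big(1+r^{-1/2}\dim V_{n+T}+\dim V_{n+T}-\dim V_{n-T}\big).
\]
In particular, if $\dim V_n\to\infty$ and $\dim V_{n+1}/\dim V_n\to1$, then
$\cV_n$ has a free summand of corank $o(\dim V_n)$.
\end{theorem}
\pf If $\wt t>0$ and $L(-1)t=0$, then $t_m=0$ for $m\neq-1$. By Lemma
\ref{L:simple} and (\ref{eq:scalar}) with $a$ large, this forces $t=0$. So
$L(-1):V_j\to V_{j+1}$ is an injective $G$-map for $j\geq1$.

By Lemma \ref{L:red}, the earlier lemmas apply to $V$ and to $\cV/p\cV$ for
each $p$ dividing $|G|$. Choose one constant $C$ for all these algebras, at
least as large as the numbers $2s+1$ in Lemma \ref{L:single}. Put $R=Cr^5$,
$L=Cr^6$ and $T=2L$. Let $D^\pm=\dim V_{n\pm T}$ and
$\Gamma=r^{-1/2}D^++D^+-D^-$. Since the dimensions increase,
\[
\Delta_r(n-L,n+L)\leq\big(2R+r^{-1/2}(4L+1)\big)D^+=O(L\Gamma).
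\]
Lemmas \ref{L:nu} and \ref{L:single} give
\begin{equation}\label{eq:nun}
\nu(\cV_n/p\cV_n)=O(\Gamma)\qquad(p\mid|G|).
\end{equation}
For $g\neq1$, Lemma \ref{L:char} over $\C$ gives
$\sum_{|j|\leq L}\tr(g|V_{n+j})=O(L\Gamma)$. By the injectivity of $L(-1)$,
each term differs from $\tr(g|V_n)$ by at most $D^+-D^-$. Hence
\begin{equation}\label{eq:trn}
\tr(g|V_n)=O(\Gamma)\qquad(g\neq1).
\end{equation}

Fix $p$ dividing $|G|$. Lift a maximal projective summand of $\cV_n/p\cV_n$ to
a projective $\Z_pG$-module $Q$, and lift its inclusion to a $G$-map
$Q\to\cV_n\otimes\Z_p$. This map is injective modulo $p$, so its dual is a
surjection onto the projective module $Q^*$, and it splits. Thus $Q$ is a
direct summand of $\cV_n\otimes\Z_p$, of corank $O(\Gamma)$ by
(\ref{eq:nun}). By (\ref{eq:trn}), its character differs by $O(\Gamma)$ from
$\dim V_n/|G|$ times the regular character. The characters of the
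indecomposable projective $\Z_pG$-modules are linearly independent
(\cite{Se}, Chapter 16). So there is an integer $q\geq0$ with
\[
q=\dim V_n/|G|-O(1+\Gamma)
\]
such that $\cV_n\otimes\Z_p$ maps onto $(\Z_pG)^q$ for every $p$ dividing
$|G|$. We may assume $q\geq1$.

By the Chinese remainder theorem there is a $G$-map $\cV_n\to(\Z G)^q$ which
agrees modulo each of these primes with the chosen surjection. Its image $J$
has finite index prime to $|G|$. Then $J\otimes\Z_p$ is projective for every
prime $p$, so $J$ is projective and is a direct summand of $\cV_n$. By Swan's
theorem \cite{Sw}, a finitely generated projective $\Z G$-module is the direct
sum of a free module and a left ideal. Hence $J$ has a free summand of rank at
least $q-1$. This proves the first assertion with $C'=2C$. For the second, let
$n\to\infty$ and then $r\to\infty$. $\Box$

\begin{corollary}
Let $V^\natural_\Z$ be the self-dual integral form of the moonshine module
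with Monster symmetry constructed in {\rm \cite{C}}. Then
\[
V^\natural_{\Z,n}\simeq\Z[{\mathbb M}]^{\oplus a_n}\oplus N_n,\qquad
\operatorname{rank}N_n=O(n^{-1/26}\dim V^\natural_n).
\]
\end{corollary}
\pf The kernel of the action modulo $2$ is a normal $2$-subgroup of the simple
group ${\mathbb M}$, so (A) holds. Condition (B) holds because
\begin{gather*}
\dim V^\natural_2=2^2\cdot3^3\cdot1823,\qquad
\dim V^\natural_3=2^{11}\cdot5\cdot2099,\\
\dim V^\natural_8=44656994071935
\end{gather*}
have no common factor. By \cite{R},
\[
\dim V^\natural_{n+1}=\frac{e^{4\pi\sqrt n}}{\sqrt2\,n^{3/4}}
\big(1+O(n^{-1/2})\big).
\]
Take $r=\lfloor n^{1/13}\rfloor$ in Theorem \ref{T:int}. Then $T=O(n^{6/13})$
and $\dim V^\natural_{n\pm T}/\dim V^\natural_n=1+O(n^{-1/26})$, while
$r^{-1/2}=O(n^{-1/26})$. $\Box$

\medskip
In particular, for every subgroup $H$ of ${\mathbb M}$ and every fixed $i$,
the Tate cohomology group $\hat H^i(H,V^\natural_{\Z,n})=\hat H^i(H,N_n)$ is
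generated by $O(n^{-1/26}\dim V^\natural_n)$ elements.

\section{Appendix}
Here we prove the estimate used at the end of Section 2. Let $\Lambda$ be the
exterior algebra on $rd$ generators, divided into $r$ blocks of size $d\geq1$.
Let $\mu_l$ be the product of the generators in the $l$-th block, and let $W$
be a finite dimensional vector space.

\begin{proposition}\label{P:chain}
If $K$ and $I$ are subspaces of $E=W\otimes\Lambda$ with $\mu_lK\subset I$ for
all $l$, then
\[
\dim K-\dim I\leq(2^{d-1}/r)^{1/2}\dim E.
\]
\end{proposition}
\pf Number the generators and choose a basis $\{w_b\}$ of $W$. Then $E$ has a
basis of monomials $w_b\otimes\theta_S$, where $S$ is a set of generators. We
order them first by $\sum_{i\in S}2^i$ and then by $b$. Let ${\cal A}$ and
${\cal B}$ be the sets of leading monomials of the nonzero elements of $K$ and
$I$. They have $\dim K$ and $\dim I$ elements. If $x$ is the leading monomial
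of $y$ and $\mu_lx\neq0$, then $\pm\mu_lx$ is the leading monomial of
$\mu_ly$. So
\begin{equation}\label{eq:succ}
x\in{\cal A},\ \mu_lx\neq0\quad\Longrightarrow\quad\pm\mu_lx\in{\cal B}.
\end{equation}

For a monomial $x=w_b\otimes\theta_S$, let $J(x)$ be the set of blocks which
are contained in $S$ or disjoint from $S$. Fix $b$, the set $J$, and the
intersections of $S$ with the blocks outside $J$. The monomials with these
data form a copy of the lattice of subsets of $J$. If $|J|=j$, this lattice is
the disjoint union of $\binom j{\lfloor j/2\rfloor}$ chains, in each of which
a set is obtained from its predecessor by adding one element \cite{BTK}. In
this way all monomials are divided into chains.

By (\ref{eq:succ}), passing to the successor maps the elements of ${\cal A}$
which are not last in their chains injectively into ${\cal B}$. Hence
$\dim K-\dim I$ is at most the number of chains. Since
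$\binom j{\lfloor j/2\rfloor}2^{-j}\leq(j+1)^{-1/2}$, this number is at most
$\sum_x(|J(x)|+1)^{-1/2}$, where $x$ runs over all monomials.

A given block is contained in or disjoint from a proportion $\pi=2^{1-d}$ of
the sets $S$, independently of the other blocks. So the mean of
$(|J(x)|+1)^{-1}$ is
\[
\sum_{j=0}^r\binom rj\frac{\pi^j(1-\pi)^{r-j}}{j+1}
=\frac{1-(1-\pi)^{r+1}}{\pi(r+1)}\leq\frac{2^{d-1}}r .
\]
The Cauchy-Schwarz inequality completes the proof. $\Box$

\end{document}
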